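# Laminar chaos without resonance and sharp dimension bounds in systems with quasiperiodic delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laminar chaos and a large reduction of the attractor dimension have been reported for feedback loops with quasiperiodic delay [Phys. Rev. E 107, 014205 (2023)]. Both were attributed to a resonance between the delay modulation and the roundtrip in the loop. We show that no resonance is needed, and we prove the dimension reduction at finite cutoff frequency $\Theta$. In an exactly solvable family of smooth two-frequency delays, a set of parameters of positive measure gives delays that are dissipative but not resonant. For every hyperbolic delay, resonant or not, we bound the Kaplan-Yorke dimension by an explicit number that is independent of $\Theta$. The underlying bound on sums of Lyapunov exponents is asymptotically attained for mode-locked delays. For neutral delays the dimension at an unstable equilibrium diverges with $\Theta$.

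## I. INTRODUCTION

Feedback loops with a large delay are a standard source of high-dimensional chaos. For constant delay the attractor dimension grows in proportion to the delay [1], and effective rigorous upper bounds are available [2]. A periodic delay variation can change this completely [3]. It can produce laminar chaos, a low-dimensional dynamics made of plateaus and short bursts [4,5]. Müller-Bender and Radons extended this theory to quasiperiodic delays [6]. Their prediction was confirmed experimentally [7], and the theory was later carried over to random and chaotic delays [8]. In Refs. [6,8] the dimension reduction rests on numerical results and on the singular limit map, which does not resolve the bursts.

We study the equation of these works,

$$\frac1\Theta\dot z(t)+z(t)=f\big(z(R(t))\big),\qquad R(t)=t-\tau(t). \tag{1}$$

The nonlinearity $f$ is $C^1$ and maps a compact interval $Z$ into itself, so solutions that start in $Z$ stay there. We put $L=\max(1,\max_Z|f'|)$.

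A quasiperiodic delay is $\tau(t)=g(\omega+\boldsymbol\nu t)$, with $g\in C^1(\mathbb T^N)$, rationally independent frequencies $\nu_1,\dots,\nu_N$, and phase $\omega$. We assume $\tau>0$ and $R'>0$ for all phases. We also allow random and chaotic delays $\tau(t)=g(\sigma_t\omega)$, where $\sigma_t$ is an ergodic flow on a probability space. We then require that $0<\tau_-\le\tau\le\tau_+$ and that $\ln R'$ is bounded and uniformly continuous, uniformly in $\omega$.

We go beyond Refs. [6,8] in three ways.

1. We construct quasiperiodic delays that are dissipative and nonresonant, so the two classes of Ref. [6] are not exhaustive. These delays produce laminar phases at finite $\Theta$.
2. We prove an explicit dimension bound for the full Eq. (1), bursts included. It is independent of $\Theta$ and needs only nonuniform hyperbolicity of $R$.
3. We prove matching lower bounds for mode-locked delays, and divergence of the dimension for neutral delays.

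Several tools are taken from earlier work. Positivity of exterior powers for constant delay is due to Mallet-Paret and Nussbaum [9]. The use of determinants and of the Vandermonde function for noncolliding particles goes back to Refs. [10,11]. Appendix A uses the standard reasoning of Pesin theory. Our example draws on Herman's nonuniformly hyperbolic cocycles [12], on Borůvka's maps between consecutive zeros of solutions [13], and on the analogy between forced circle maps and maps with almost periodic displacement [14].

Section II recalls the existing theory and defines the delay classes. Section III treats laminar chaos without resonance, and Sec. IV the dimension. The longer proofs are in the appendices.

## II. REVIEW OF LAMINAR CHAOS AND DELAY CLASSES

The map $R$ is called the access map, and $(R(t),t]$ a state interval. The mean roundtrip time and the Lyapunov exponent of $R$ are

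$$T=\lim_{k\to\infty}\frac{t-R^k(t)}{k},\qquad \lambda[R]=\lim_{k\to\infty}\frac1k\ln (R^k)'(t).$$

For quasiperiodic delay the first limit exists and is uniform in $t$ [15].

For $\Theta=\infty$, Eq. (1) becomes $z(t)=f(z(R(t)))$. In this limit laminar phases form if $\lambda[f]+\lambda[R]<0$, where $\lambda[f]$ is the Lyapunov exponent of $f$ [4]. Reference [6] distinguishes conservative delays, with $\lambda[R]=0$, from dissipative delays, with $\lambda[R]<0$. It identifies the latter with mode locking of the torus map induced by $R$ [16,17], which implies the resonance

$$T^{-1}\in\mathbb Q\nu_1+\dots+\mathbb Q\nu_N. \tag{2}$$

The following definition does not refer to a resonance.

**Definition.** A delay is *hyperbolic* if for almost every $\omega$ there are nonempty, locally finite, $R$-invariant sets $\mathcal A,\mathcal B\subset\mathbb R$ whose points alternate and which have two properties.

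- (H1) For $s\in\mathcal S=\mathcal A\cup\mathcal B$, the limit $\chi(s)=\lim_{k\to\pm\infty}k^{-1}\ln(R^k)'(s)$ exists. It is negative on $\mathcal A$ and positive on $\mathcal B$.
- (H2) If $b<a<b'$ are consecutive points with $a\in\mathcal A$, then $R^k(t)-R^k(a)\to0$ as $k\to\infty$ for all $t$ in the *basin* $(b,b')$.

The sets depend measurably on $\omega$ and are translated by $-t$ when $\omega$ is replaced by $\sigma_t\omega$.

Each state interval contains one point of each orbit in $\mathcal S$. By ergodicity, the number $p$ of attractive orbits is almost surely constant. So are their exponents $-\alpha_1,\dots,-\alpha_p$ and the exponents $\beta_1,\dots,\beta_p$ of the repulsive orbits. The ergodic theorem for the points of $\mathcal A$ gives the existence of $T$.

The delay is *uniformly hyperbolic* if the gaps of $\mathcal S$ are bounded below and the limits in (H1) are uniform. This includes the mode-locked delays of Ref. [6], whose torus map has hyperbolic attracting and repelling invariant tori. The dynamics on these tori is a translation, so Birkhoff averages converge uniformly.

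A quasiperiodic delay is *neutral* if $k^{-1}\ln(R^k)'(t)\to0$ uniformly in $t$. This includes all delays that can be made constant by a change of time whose derivative is bounded above and below. No such conjugacy is required, however.

## III. LAMINAR CHAOS IN SYSTEMS WITH NONRESONANT DELAY

### A. An exactly solvable family

Let $\nu$ be irrational and $\kappa>0$. The almost Mathieu operator has the transfer matrices

$$A_k=\begin{pmatrix}U_k&-1\\1&0\end{pmatrix},\qquad U_k=E-2\kappa\cos2\pi(\theta+k\nu).$$

Let $\Sigma\subset[-2-2\kappa,2+2\kappa]$ be its spectrum, $\mathcal N(E)$ its integrated density of states, and $\gamma(E)$ its Lyapunov exponent. We use three known facts.

- For all $E$, $\gamma(E)\ge\ln\kappa$ [12]. Moreover, $\gamma>0$ outside $\Sigma$ and $\gamma=\max(0,\ln\kappa)$ on $\Sigma$ [18].
- $\Sigma$ is the support of $d\mathcal N$ and has Lebesgue measure $4|1-\kappa|$ [19].
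- Under the $A_k$, a vector makes on average $1-\mathcal N(E)$ half turns per step [20].

We build a phase oscillator from these matrices. Let $\varphi\ge0$ be smooth, supported in $(0,1/2)$, with integral one. Let $\psi$ increase from $\psi(0)=0$ to $\psi(1)=3\pi$, with $\psi'$ positive, smooth and $1$-periodic, and with $\psi(u)=\eta u$ on $[0,1/2]$. For $t=k+u$ with $k\in\mathbb Z$ and $u\in[0,1)$, consider

$$\dot x=F(x,t)=\psi'(u)-\varphi(u)\,U_k\,[1-\cos(x-\psi(u))]. \tag{3}$$

We take $|E|\le2+2\kappa$ and fix $\eta>0$ so small that $\eta(2+4\kappa)\max\varphi<8$. Then $F(0,t)$ has a positive lower bound.

The delay is the duration of the last full turn. That is, $R(t)$ is the time at which the trajectory with $x(t)=0$ passed through $-2\pi$.

**Theorem 1.** *This defines a $C^\infty$ quasiperiodic delay with frequencies $(1,\nu)$, with $R'>0$ and $T^{-1}=2-\mathcal N(E)$. If $\gamma(E)=0$, it is neutral. If $\gamma(E)>0$, it is hyperbolic with $p=1$ and $\alpha_1=\beta_1=2T\gamma(E)$.*

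*For $\kappa>1$, every delay of the family is hyperbolic with $\lambda[R]\le-\ln\kappa$. The resonance (2) then fails for a set of $E$ of measure at least $4(\kappa-1)$.*

*Proof.* The field $F$ is smooth in the torus coordinates $(t,\theta+\nu t)$ modulo one, because $\varphi$ vanishes near $u=0$ and $u=1$.

The variable $y=x-\psi(u)$ obeys $\dot y=-\varphi U_k(1-\cos y)$. During one period, the direction $(\cos\frac y2,\sin\frac y2)$ is therefore sheared by $\left(\begin{smallmatrix}1&U_k\\0&1\end{smallmatrix}\right)$. Adding $\psi(1)=3\pi$ rotates it by $-J$, where $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The period map is thus the projective action of $JA_kJ^{-1}$.

Since $y$ cannot cross a multiple of $2\pi$, $x$ gains more than $\pi$ per period. It crosses multiples of $2\pi$ only upward and transversally. Hence $\tau$ is well defined, positive and smooth on the torus. The mean number of turns per unit time is $1-\mathcal N(E)$ plus an integer. This integer equals one, since $x$ makes one turn per period as $E\to+\infty$. So $T^{-1}=2-\mathcal N(E)$ and $T\in[1/2,1]$.

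Differentiating the crossing condition gives

$$(R^k)'(t)=\frac{F(0,t)}{F(0,R^k(t))}\,\frac{\partial x(R^k(t))}{\partial x(t)}>0. \tag{4}$$

The first factor is bounded above and below. The second equals $\|Me\|^{-2}$, where $M\in SL(2,\mathbb R)$ propagates from $t$ to $R^k(t)$ and $e$ is the unit vector representing $x=0$.

If $\gamma=0$, unique ergodicity gives $\ln\|M\|=o(k)$ uniformly [21], so the delay is neutral.

If $\gamma>0$, the Oseledets theorem gives a stable and an unstable direction for almost every phase. Let $\mathcal A$ and $\mathcal B$ be the times at which they pass through $x=0$. These times alternate, because the two trajectories never meet. Equation (4) gives (H1) with exponents $\mp2T\gamma$. In backward time every direction except the unstable one converges to the stable one, which gives (H2).

For $\kappa>1$ we have $2T\gamma\ge\ln\kappa$. The function $\mathcal N$ takes each value at most twice on the support $\Sigma$ of $d\mathcal N$. Therefore Eq. (2) holds for only countably many $E\in\Sigma$. ∎

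The family undergoes an Aubry-André transition. For $\kappa\le1$, the delays with $E\in\Sigma$ are neutral. For $\kappa>1$, all but countably many of them are dissipative and nonresonant.

For these nonresonant delays the burst times cannot lie on an invariant closed curve transversal to the flow lines, as they do in Ref. [6]. Such a curve is crossed with a mean frequency in $\mathbb Z+\nu\mathbb Z$, and $R$ shifts the crossings by a fixed number. This would force Eq. (2).

### B. Laminar phases at finite cutoff frequency

**Theorem 2.** *Let the delay be hyperbolic with $\ln L<\min_i\alpha_i$. For almost every $\omega$ the following holds. Let $a\in\mathcal A$, let $I\ni a$ be a compact subinterval of its basin, and let $M>0$. For all large $\Theta$, every solution $z:\mathbb R\to Z$ satisfies*

$$\sup_{t\in I}|z(t)-z(a)|\le\Theta^{-M},\qquad |z(a)-f(z(R(a)))|\le\Theta^{-M}.$$

The basins are therefore laminar phases. They are flat to all orders in $1/\Theta$, and their levels follow $f$ to the same accuracy.

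*Proof.* Let $\xi$ be an exponential random variable with mean one. A bounded solution on $\mathbb R$ satisfies

$$z(t)=\mathbb E\,f\big(z(R(t-\xi/\Theta))\big),\qquad|\dot z|\le\Theta|Z|. \tag{5}$$

Iterate $x\mapsto R(x-\xi_k/\Theta)$ from $x_0=t$ and from $x_0'=a$, using the same independent $\xi_k$. Then $|z(t)-z(a)|\le L^n\,\mathbb E|z(x_n)-z(x_n')|$.

After a rational shift of time we may assume $I\subset[R(0),0]$. Take $n=\lfloor K\ln\Theta\rfloor$ and apply Lemma 1 of Appendix A. If all $\xi_k\le\Theta^{1/4}$, both sequences follow $a$ from step $c_1\varepsilon n$ on. From then on their distance is multiplied by at most $e^\varepsilon R'(R^k(a))$ per step. With $\alpha=-\chi(a)$ we obtain

$$|z(t)-z(a)|\le|Z|L^n\big(\Theta\,e^{-\alpha n+C\varepsilon n}+ne^{-\Theta^{1/4}}\big).$$

Choosing $K(\alpha-\ln L)>M+3$ and then $\varepsilon$ small proves the first claim. The second follows from Eq. (5) at $t=a$ and the first claim near $R(a)$. ∎

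## IV. DIMENSION OF CHAOTIC ATTRACTORS

The linearization of Eq. (1) along a solution in $Z$ is

$$\frac1\Theta\dot y(t)+y(t)=\mu(t)\,y(R(t)),\qquad|\mu(t)|\le L. \tag{6}$$

For $m$ solutions $y_i$, put $W(u_1,\dots,u_m)=\det[y_i(u_j)]$. Let $w(t)$ be the maximum of $|W|$ over $u_j\in[R(t),t]$. This is an $m$-volume in the space of continuous functions. We define

$$S_m=\limsup_{t\to\infty}\frac1t\ln\sup w(t),$$

where the supremum runs over initial functions of norm at most one.

For typical points of an ergodic invariant measure, $S_m=\Lambda_1+\dots+\Lambda_m$ is the sum of the $m$ largest Lyapunov exponents. The Kaplan-Yorke dimension [22] is $D_{KY}=j+S_j/|\Lambda_{j+1}|$, where $j$ is the largest index with $S_j\ge0$. In particular, $S_m<0$ implies $D_{KY}<m$.

For a hyperbolic delay, define

$$\Gamma_m=\min\sum_{i=1}^p\Big[\alpha_i\frac{q_i(q_i-1)}2+\beta_i\frac{r_i(r_i+1)}2\Big], \tag{7}$$

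where the minimum is over integers $q_i,r_i\ge0$ with $\sum_i(q_i+r_i)=m$. Equivalently, $\Gamma_m$ is the sum of the $m$ lowest rungs of the ladders $0,\alpha_i,2\alpha_i,\dots$ and $\beta_i,2\beta_i,\dots$. The first ladders correspond to the polynomial modes of the limit map found in Ref. [5]. The second ladders come from the bursts.

**Theorem 3.** *Let the delay be hyperbolic, $m\ge2$ and $\eta>0$. For all large $\Theta$, almost every $\omega$, and every solution in $Z$,*

$$S_m\le\frac{m\ln L-\Gamma_m}{T}+\eta. \tag{8}$$

*Consequently, for all large $\Theta$,*

$$D_{KY}<2p+\lceil2B\ln L\rceil,\qquad B=\sum_{i=1}^p\Big(\frac1{\alpha_i}+\frac1{\beta_i}\Big). \tag{9}$$

Equation (8) is proved in Appendix C. To deduce Eq. (9), take $m=2p+\lceil2B\ln L\rceil$. The Cauchy-Schwarz inequality gives

$$\Gamma_m\ge\frac{(m-p)^2}{2B}>\frac{m(m-2p)}{2B}\ge m\ln L,$$

so $S_m<0$ for large $\Theta$.

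**Theorem 4.** *Let $z^*=f(z^*)$ with $\mu=f'(z^*)$ and $|\mu|>1$. Let $m\ge2$ satisfy $(-1)^{m-1}\mu>0$. For the constant solution $z^*$, the following holds as $\Theta\to\infty$.*

*(i) If the delay is uniformly hyperbolic, then $S_m\to(m\ln|\mu|-\Gamma_m)/T$.*

*(ii) If the delay is neutral, then $S_m\to m\ln|\mu|/T$. Every fixed exponent $\Lambda_j$ tends to $\ln|\mu|/T$, and $D_{KY}\to\infty$.*

The proof is in Appendix D.

As an example, take the nonlinearity $f(z)=3.8\,z(1-z)$ of Ref. [6] on $Z=[0,1]$. Here $L=f'(0)=3.8$. For uniformly hyperbolic delays, Eq. (8) is therefore asymptotically attained for every odd $m\ge3$.

For the family of Theorem 1, $\Gamma_m=\alpha_1\lfloor m^2/4\rfloor$. At $\kappa=4$ we have $\alpha_1\ge\ln4>\ln L$. So for every $E\in[-10,10]$, Theorem 2 applies and $D_{KY}<4$ for large $\Theta$. The nonresonant values of $E$ have measure at least $12$. For $\kappa\le1$ and $E\in\Sigma$, the dimension at $z^*=0$ diverges instead.

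Both theorems rest on one identity. Call $u$ *admissible* if $u_1>\dots>u_m\ge R(u_1)$. Let $t_0<u_1$ be the initial time and put $u_*=\max(u_2,t_0)$. Inserting the variation of constants formula into the first column of $W$ gives

$$\begin{aligned}W(u)={}&e^{-\Theta(u_1-u_*)}\,W(u_*,u_2,\dots,u_m)\\&+(-1)^{m-1}\int_{u_*}^{u_1}\Theta e^{-\Theta(u_1-v)}\mu(v)\,W(u_2,\dots,u_m,R(v))\,dv.\end{aligned} \tag{10}$$

The first term vanishes if $u_2\ge t_0$, and the tuple in the integral is again admissible.

Equation (10) describes a process in which the leading particle *hops*:

$$u_{i+m}=R(u_i-\xi_i/\Theta),\qquad i=1,2,\dots,$$

with independent exponential variables $\xi_i$ of mean one. The process *survives* hop $i$ if $u_i-\xi_i/\Theta>u_{i+1}$. As long as the particles stay above $t_0$,

$$|W(u)|\le L^k\,\mathbb E\big[\,|W(u_{k+1},\dots,u_{k+m})|;\ \text{survival of $k$ hops}\big]. \tag{11}$$

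Volume contraction is thus governed by collisions. A hyperbolic access map drives the particles together whether or not it is resonant, and $\Gamma_m$ is the resulting collision rate.

## V. SUMMARY

Laminar phases and low dimension follow from hyperbolicity of the access map and do not require resonance. We constructed dissipative nonresonant delays and proved that they produce laminar phases. For all hyperbolic delays we bounded the Kaplan-Yorke dimension independently of $\Theta$. In the solvable family, and for a nonlinearity with an unstable fixed point, the largest dimension stays bounded as $\Theta\to\infty$ if and only if $\lambda[R]<0$.

Some questions remain open.

- We do not know whether the sums of cosines used in Ref. [6] contain nonresonant dissipative delays.
- Delays that are neither hyperbolic nor neutral are not covered.
- The lower bounds concern equilibria rather than the measure seen in a typical simulation. Sharpness of Eq. (8) is shown only under uniform hyperbolicity.
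- The hypothesis of Theorem 2 is stronger than $\lambda[f]+\lambda[R]<0$.

## APPENDIX A: PERTURBED ORBITS OF THE ACCESS MAP

Let the delay be hyperbolic and put $\gamma_0=\frac12\min|\chi|$. For $K\ge1$ and $\varepsilon>0$, set

$$\delta=\Theta^{-3/4},\qquad n=\lfloor K\ln\Theta\rfloor,\qquad\rho=e^{-4\varepsilon n}.$$

For large $\Theta$, $\ln R'$ varies by at most $\varepsilon$ over distances $4\rho$. A *$\delta$-orbit* is a sequence $x_{k+1}=R(x_k-e_k)$ with $0\le e_k\le\delta$. It *follows* $s$ at step $k$ if $|x_k-R^k(s)|\le\rho$.

**Lemma 1.** *There is a constant $c_1$, depending only on the delay, such that the following holds for every $K$, every sufficiently small $\varepsilon$, almost every $\omega$, and all large $\Theta$.*

*(a) For $s\in\mathcal S\cap[R^{2n}(0),R^{-2}(0)]$ and $0\le k\le n$, we have $|\ln(R^k)'(s)-k\chi(s)|\le\varepsilon n$.*

*(b) The points of $\mathcal S$ in this window are at least $e^{-\varepsilon n}$ apart.*

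*(c) For every $\delta$-orbit $x_0,\dots,x_n$ with $x_0\in[R(0),0]$, there are neighbors $b\in\mathcal B$, $a\in\mathcal A$ and an index $k_*\le n+1$ such that the orbit follows $b$ for $k<k_*$ and follows $a$ for $k\ge k_*+c_1\varepsilon n$. In between it stays within $\rho$ of the basin of $R^k(a)$. If $\operatorname{dist}(x_0,\mathcal B)>\rho$, then $k_*=0$ and $x_0$ lies in the basin of $a$.*

*Proof.* Part (a) follows from (H1) for the $2p$ orbits.

Call a time $t$ *regular* for constants $(\eta,D)$ if three conditions hold for all $x\in[R(t),t]$ and $k\ge0$.

1. The gaps of $\mathcal S$ that meet $[R(t),t]$ have length at least $\eta$.
2. If $\operatorname{dist}(x,\mathcal B)<\eta$, then $\operatorname{dist}(R^{-k}(x),\mathcal B)\le e^{-\gamma_0k}$.
3. Otherwise $|R^k(x)-R^k(a)|\le De^{-\gamma_0k}$, where $a$ is the attractive point in the basin of $x$.

For almost every $\omega$, time zero is regular for some $(\eta,D)$. Indeed, (H1) gives $(R^{-k})'(b)\le C_\omega e^{-3\gamma_0k/2}$. By uniform continuity of $\ln R'$ and induction, a small neighborhood of $b$ contracts under $R^{-1}$ at rate $\gamma_0$, which gives condition 2. By (H2) and monotonicity, a compact part of a basin shrinks onto the orbit of $a$. Once it is short, it contracts at rate $\gamma_0$ for the same reason, which gives condition 3.

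Fix $(\eta,D)$ for which regularity has positive probability. By the ergodic theorem, the gaps between regular times in $[-t,0]$ have length $o(t)$. Every gap of $\mathcal S$ in the window is therefore $o(n)$ iterations away from a gap of length at least $\eta$. This proves (b).

Next let $x\in[R^{n+2}(0),R^{-1}(0)]$ satisfy $\operatorname{dist}(x,\mathcal B)>\rho$. For some $j_1\in[4\varepsilon n/\gamma_0,\,4\varepsilon n/\gamma_0+\varepsilon n]$, the point $R^{j_1}(x)$ lies in the state interval of a regular time. Its distance from $\mathcal B$ is at least $\eta$, since condition 2 would otherwise give $\operatorname{dist}(x,\mathcal B)\le\rho$. By condition 3, $R^j(x)$ is within $\rho^2$ of the attractive point of its basin for $j=\lceil c_1\varepsilon n\rceil$, where $c_1=13/\gamma_0+2$.

For (c), let $k_*$ be the first index with $\operatorname{dist}(x_k,\mathcal B)>\rho$, or $n+1$ if there is none. By (b), the orbit follows a single $b$ before $k_*$. During the next $j$ steps it deviates from the true orbit of $x_{k_*}$ by at most $C^{j+1}\delta$. This is below $\rho^2$ if $\varepsilon K$ is small.

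So $d_k=|x_k-R^k(a)|\le2\rho^2$ at $k=k_*+j$. As long as $d_k\le\rho$, we have $d_{k+1}\le e^\varepsilon R'(R^k(a))(d_k+\delta)$. Part (a) and induction then give $d_k\le e^{2\varepsilon n}(2\rho^2+n\delta)\le\rho$ up to $k=n$. ∎

## APPENDIX B: SURVIVAL OF A CLUSTER

A *cluster* consists of $q$ particles $x_1>\dots>x_q$. In one *round* they move independently to $v_j=x_j-\xi_j/\Theta$ and then to $R(v_j)$. The cluster survives the round if $v_j>x_{j+1}$ for all $j<q$. The first half of the round has the kernel

$$k(x,v)=\Theta^qe^{-\Theta\sum_j(x_j-v_j)}\,\mathbf 1[x_1>v_1>x_2>\dots>x_q>v_q].$$

The Vandermonde function $\Delta(x)=\prod_{i<j}(x_i-x_j)=\det[x_j^{q-i}]$ satisfies

$$\int k(x,v)\Delta(v)\,dv=\Delta(x),\qquad\int\Delta(x)k(x,v)\,dx=\Delta(v). \tag{B1}$$

To see this, let $P_d(x)=\mathbb E(x-\xi/\Theta)^d$, a monic polynomial of degree $d$. Integrating $v_j^d$ over $v_j$ gives $P_d(x_j)-e^{-\Theta(x_j-x_{j+1})}P_d(x_{j+1})$ for $j<q$, and $P_d(x_q)$ for $j=q$. Column operations reduce the resulting determinant to $\det[P_{q-i}(x_j)]=\Delta(x)$. The second identity follows by reflecting the line.

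Restricting all displacements to $x_j-v_j\le\delta$ changes both integrals by a factor $1-o(1)$ as $\Theta\to\infty$, uniformly in the positions. Indeed, fix all variables except one displacement $e$. The integrand is $e^{-\Theta e}$, times a polynomial in $e$ of degree less than $q$ with nonnegative coefficients, times a nonnegative nonincreasing function. So the fraction of the mass with $e>\delta$ is at most $\mathbb P(\xi_1+\dots+\xi_q>\Theta\delta)$. We call this the *truncated form* of Eq. (B1).

**Lemma 2.** *Assume Lemma 1(a), and let $s\in\mathcal S$ lie in its window. Let $2q\le\ell\le n$. The probability that a cluster survives $\ell$ rounds while all $x_j$ and $v_j$ stay within $2\rho$ of the successive images of $s$ is at most*

$$C\,\Theta^{q^2}e^{2q^2\varepsilon n}\times\begin{cases}e^{-\ell|\chi(s)|q(q-1)/2},&s\in\mathcal A,\\ e^{-\ell\chi(s)q(q+1)/2},&s\in\mathcal B.\end{cases}$$

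*Proof.* Integrating the determinant column by column shows that

$$\int_{x_2}^{x_1}\!\!\cdots\!\int_{x_q}^{x_{q-1}}\Delta(v_1,\dots,v_{q-1})\,dv=\frac{\Delta(x)}{(q-1)!}. \tag{B2}$$

Applying $R$ changes $\Delta$ and Lebesgue measure by bounded factors. Induction on $q$ gives two estimates.

1. The probability of surviving $q-1$ rounds from $x$ is at most $C\Theta^{q(q-1)/2}\Delta(x)$. In the first round the upper $q-1$ particles interlace $x$ with density at most $\Theta^{q-1}$. They must then survive as a smaller cluster, and Eq. (B2) applies.
2. The density of the surviving cluster after $q$ rounds is at most $C\Theta^{q(q+1)/2}\Delta$. Before the last round, the lower $q-1$ particles obey this estimate for $q-1$. They interlace $v$, the kernel is at most $\Theta^q$, and Eq. (B2) applies again.

Now write $s_k=R^k(s)$. Within $2\rho$ of $s_k$, the mean value theorem gives

$$\big[e^{-\varepsilon}R'(s_k)\big]^{q(q-1)/2}\le\frac{\Delta(R(v))}{\Delta(v)}\le\big[e^{\varepsilon}R'(s_k)\big]^{q(q-1)/2}. \tag{B3}$$

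Let $s\in\mathcal A$. By the first identity in Eq. (B1), each round multiplies the expectation of $\Delta$ on our event by at most $[e^\varepsilon R'(s_k)]^{q(q-1)/2}$. Initially $\Delta\le1$. Use this for $\ell-q$ rounds and estimate 1 for the rest.

Let $s\in\mathcal B$. Use estimate 2 for the first $q$ rounds. By the second identity in Eq. (B1) and the Jacobian of $R$, each further round turns a density bound $c\Delta$ into $c\,[e^{-\varepsilon}R'(s_k)]^{-q(q+1)/2}\Delta$. The integral of $\Delta$ over the final neighborhood is at most one.

In both cases Lemma 1(a) evaluates the product of derivatives. ∎

## APPENDIX C: PROOF OF THE UPPER BOUND

Here $C$ depends only on $m$, $L$ and the delay.

*A priori bound.* Solutions of Eq. (6) grow by at most a factor $L$ per state interval. Each value $y(u_j)$ is thus an integral of the state at an earlier time $t'$ against a measure of total variation at most $e^{C(1+t-t')}$. Multilinearity gives

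$$|W(u)|\le e^{C(1+t-t')}w(t')\quad\text{for }u_j\in[R(t'),t]. \tag{C1}$$

*Survival probability.* Assume the conclusions of Lemma 1 and start from an admissible tuple in $[R(0),0]$. Let $P$ be the probability of surviving $mn$ hops with all $\xi_i/\Theta\le\delta$. We claim that

$$P\le\exp[-n\Gamma_m+C(\varepsilon n+\ln\Theta)]. \tag{C2}$$

On this event each of the $m$ sequences $(u_{j+km})_k$ is a $\delta$-orbit and has an itinerary $(b,a,k_*)$. There are at most $(Cn)^m$ combinations of itineraries. Fix one of them.

Deleting the $m$ transit periods leaves at most $m+1$ blocks of consecutive $k$, of total length at least $n-C(\varepsilon n+1)$. Within a block, each $u_i$ lies within $\rho$ of a prescribed point $s(i)\in\mathcal S$, and $s(i+m)=R(s(i))$. Survival makes the $u_i$ decreasing. By Lemma 1(b), the $s(i)$ are therefore nonincreasing.

Among the first $m+1$ indices of the block, choose $i_0$ with $s(i_0-1)>s(i_0)$. Then $s(i_0),\dots,s(i_0+m-1)$ lie in the state interval $(R(s(i_0)),s(i_0)]$, so different values belong to different orbits. Group these $m$ particles by the value of $s$. The group sizes are possible occupation numbers in Eq. (7).

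Given their initial positions, the groups are driven by independent variables. Survival of the whole process implies that each group survives as a cluster. By Lemma 2, a block of length $\ell$ has conditional probability at most

$$C\,\Theta^{m^2}\exp(-\ell\,\Gamma_m+2m^2\varepsilon n).$$

For $\ell<2m+2$ this holds trivially after enlarging $C$. Multiplying over the blocks by the Markov property and summing over the itineraries proves Eq. (C2).

*Volume growth.* Put $H=(1+\varepsilon)nT$. Let $\mathcal G$ be the set of $\omega$ for which the conclusions of Lemma 1 hold and $|R^n(0)+nT|\le\varepsilon nT/2$. Then $\mathbb P(\mathcal G)\to1$ as $\Theta\to\infty$.

For $\omega\in\mathcal G$, Lemma 1(c) shows that all $\delta$-orbits from $[R(0),0]$ stay above $-H$ and end within $C\varepsilon n$ of it. Apply Eq. (11) for $mn$ hops, but stop at the first hop with $\xi_i>\Theta^{1/4}$. A stopped tuple still lies above $R(-H)$. Equation (C1) gives

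$$w(0)\le L^{mn}\big[e^{C\varepsilon n}P+e^{Cn}\,mn\,e^{-\Theta^{1/4}}\big]\,w(-H).$$

The second term in the bracket is negligible because $n=O(\ln\Theta)$. For $\omega\notin\mathcal G$ we use Eq. (C1) alone. By stationarity, $w(t)\le e^{Q(\sigma_t\omega)}w(t-H)$ for $t\ge H$, where

$$Q=\begin{cases}n(m\ln L-\Gamma_m)+C(\varepsilon n+\ln\Theta)&\text{on }\mathcal G,\\ Cn&\text{otherwise.}\end{cases}$$

This function does not depend on the coefficient $\mu(t)$. Iterate the inequality along the times $h+kH$, and average its logarithm over $h\in[0,H]$. With Eq. (C1), this gives $\ln w(t)\le H^{-1}\int_0^tQ(\sigma_s\omega)\,ds+O(1)$. The ergodic theorem yields

$$S_m\le\frac{\mathbb EQ}{H}\le\frac{m\ln L-\Gamma_m}{T}+C\big[\varepsilon+K^{-1}+1-\mathbb P(\mathcal G)\big].$$

Choose $K$ large, then $\varepsilon$ small, then $\Theta$ large. This proves Eq. (8). ∎

## APPENDIX D: PROOF OF THE LOWER BOUNDS

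Now $\mu$ is constant and $(-1)^{m-1}\mu=|\mu|$. Take an initial time $t_0\le0$ and the initial functions $y_i(t)=t^{m-i}$. Then $W=\Delta$ on the initial interval. Induction with Eq. (10) shows that $W\ge0$ on all admissible tuples. Discarding paths of the hopping process therefore gives lower bounds.

### 1. Uniformly hyperbolic delay

The upper bound is Eq. (8) with $L=|\mu|$, since its proof uses only $|\mu(t)|\le L$.

For the lower bound, fix $\varepsilon<\gamma_0$ and let $t_0$ be the midpoint of a gap of $\mathcal S$. Surround each $s\in\mathcal S$ by a *tube* of radius

$$r(s)=r\Big/\sum_{k\ge0}e^{\gamma_0k}(R^{\pm k})'(s),$$

with the upper sign on $\mathcal A$ and the lower sign on $\mathcal B$. These radii lie in $[r/C,r]$ and satisfy $(R^{\pm1})'(s)\,r(s)\le e^{-\gamma_0}r(R^{\pm1}(s))$.

For small $r$ and large $\Theta$, the tubes have the following properties.

- Even after enlargement by $\delta$, they are disjoint, they avoid $t_0$ and $R(t_0)$, and $\ln R'$ varies on them by at most $\varepsilon$.
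- $R$ maps the enlarged tube of $a\in\mathcal A$ into the tube of $R(a)$.
- $R^{-1}$ maps the tube of $R(b)$, $b\in\mathcal B$, into the tube of $b$ shrunk by $\delta$.

Choose occupation numbers that attain the minimum in Eq. (7). Place clusters of these sizes in the tubes of $R^{-k}(s)$, where $s\in\mathcal S\cap(R(t_0),t_0)$. Keep only paths that have displacements at most $\delta$ and remain in the tubes for $k$ rounds.

Different clusters then cannot collide, so they evolve independently. They end in the initial interval, where $W$ is at least a constant times the product of their Vandermonde functions.

For an attractive cluster of size $q$, use the truncated form of the first identity in Eq. (B1) together with Eq. (B3). Each round multiplies the expectation of $\Delta$ by at least $(1-o(1))[e^{-\varepsilon}R']^{q(q-1)/2}$, where $R'$ is evaluated at the center of the tube.

For a repulsive cluster, integrate over the starting positions in the tube with weight $\Delta$. By the truncated form of the second identity, the density remains bounded below by a multiple of $\Delta$ on the whole tube. Each round multiplies this bound by at least $(1-o(1))[e^{\varepsilon}R']^{-q(q+1)/2}$.

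Hence some admissible tuple near the time $R^{-k}(t_0)\sim kT$ satisfies

$$W\ge c\,|\mu|^{mk}\exp[-k(\Gamma_m+C\varepsilon)]$$

for all large $k$, once $\Theta$ is large. Since $\varepsilon$ is arbitrary, this proves (i).

### 2. Neutral delay

*A test function.* Fix $\varepsilon>0$ and define $\Phi$ by

$$\Phi'(t)=\sum_{k\in\mathbb Z}e^{-\varepsilon|k|}(R^k)'(t).$$

By neutrality the series converges uniformly. So $\Phi'\ge1$ is bounded and uniformly continuous, and $\Phi'(R(t))R'(t)\ge e^{-\varepsilon}\Phi'(t)$. Put $d(x,y)=\Phi(x)-\Phi(y)$ and

$$V(u)=\prod_{i<j}d(u_i,u_j)\,d(u_j,R(u_i)).$$

A hop without displacement replaces each factor $d(u_1,u_j)$ by $d(R(u_1),R(u_j))$ and only permutes the other factors. It therefore multiplies $V$ by at least $e^{-\varepsilon m}$.

Define the gaps $g_i=u_i-u_{i+1}$ for $i<m$ and $g_m=u_m-R(u_1)$. Their sum is at least $\tau_-$, and $V\le C_\varepsilon\min_ig_i$.

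*Moves.* Put $\zeta=\Theta^{-1/2}$ and $c_0=\frac12\min(1,\inf R')$. Suppose $g_m\ge c_0\zeta$, and let $q$ be the first index with $g_q\ge\zeta$. A *move* consists of the next $q$ hops, restricted to displacements at most $\delta$. It is one round of the cluster $u_1,\dots,u_q$, and afterwards $g_m\ge c_0\zeta$ holds again.

Consider the displacement step of the move. The factors $d(u_i,u_j)$ with $i<j\le q$ equal $(1+o(1))\Phi'(u_1)(u_i-u_j)$, both before and after it. Every other factor that changes is at least $c_0\zeta$ and changes by $O(\delta)$. Thus $V$ changes by the factor $(1+o(1))\Delta(v)/\Delta(u_1,\dots,u_q)$. The truncated form of Eq. (B1) gives, for large $\Theta$,

$$\mathbb E[V\text{ after the move; survival}]\ge e^{-2\varepsilon mq}\,V(u). \tag{D1}$$

*The last hops.* For admissible tuples with $u_1\le t_0+3\tau_+$, we claim that

$$W\ge c\,V^M, \tag{D2}$$

where $M\ge1$ depends only on $m$ and the delay. The constant $c>0$ may depend on $\Theta$ and $\varepsilon$.

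Let $g=\min(1,g_1,\dots,g_m)$. There are three cases.

- If $u_1\le t_0$, then $W=\Delta\ge g^{m^2}$.
- If $t_0<u_1\le t_0+g/2$, the first term of Eq. (10) gives $W\ge c\,(g/2)^{m^2}$.
- Otherwise keep only $v\in(u_1-g/4,u_1)$ in Eq. (10). This has weight at least $cg$ and leaves all gaps at least $cg$.

The third case can recur only a bounded number of times. So $W$ is bounded below by a constant times a fixed power of $g$, which proves Eq. (D2).

*Conclusion.* Start with equal gaps at a large time $u_1=t$, and perform moves until $u_1\le t_0+3\tau_+$. Since the limit defining $T$ is uniform, for large $\Theta$ and $t$ the number of hops lies between the values $k_\pm=(1\pm\varepsilon)mt/T$.

Equation (D1) gives $\mathbb E[V\text{ at the end; survival}]\ge c\,e^{-2\varepsilon mk_+}$. Equations (10) and (D2) and Jensen's inequality then yield

$$W(u)\ge c\,|\mu|^{k_-}e^{-2\varepsilon mMk_+}.$$

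Since $\varepsilon$ is arbitrary, $\liminf_{\Theta\to\infty}S_m\ge m\ln|\mu|/T$. Solutions grow by at most a factor $|\mu|$ per state interval, so $\Lambda_1\le\ln|\mu|/T$. Hence $\Lambda_1,\dots,\Lambda_m$ all tend to $\ln|\mu|/T$. As $m$ can be arbitrarily large, this proves (ii). ∎

## REFERENCES

[1] J. D. Farmer, Physica D 4, 366 (1982).

[2] M. Anikushin, arXiv:2304.05713.

[3] A. Otto, D. Müller, and G. Radons, Phys. Rev. Lett. 118, 044104 (2017).

[4] D. Müller, A. Otto, and G. Radons, Phys. Rev. Lett. 120, 084102 (2018).

[5] D. Müller-Bender, A. Otto, and G. Radons, Phil. Trans. R. Soc. A 377, 20180119 (2019).

[6] D. Müller-Bender and G. Radons, Phys. Rev. E 107, 014205 (2023); arXiv:2210.04706.

[7] V. I. Ponomarenko, E. E. Lapsheva, A. V. Kurbako, and M. D. Prokhorov, Tech. Phys. Lett. 50, No. 6 (2024).

[8] D. Müller-Bender and R. Valani, arXiv:2504.05944.

[9] J. Mallet-Paret and R. D. Nussbaum, J. Dyn. Diff. Equat. 25, 843 (2013).

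[10] S. Karlin and J. McGregor, Pacific J. Math. 9, 1141 (1959).

[11] W. König, N. O'Connell, and S. Roch, Electron. J. Probab. 7, No. 5 (2002).

[12] M. R. Herman, Comment. Math. Helv. 58, 453 (1983).

[13] O. Borůvka, *Linear Differential Transformations of the Second Order* (English Universities Press, London, 1971).

[14] J. Aliste-Prieto and T. Jäger, arXiv:1107.5083.

[15] J. Kwapisz, Nonlinearity 13, 1841 (2000).

[16] N. P. Petrov, R. de la Llave, and J. A. Vano, Physica D 180, 140 (2003).

[17] X. He and R. de la Llave, arXiv:2203.09146.

[18] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. 108, 1203 (2002).

[19] S. Jitomirskaya and I. Krasovsky, Math. Res. Lett. 9, 413 (2002); A. Avila and R. Krikorian, Ann. Math. 164, 911 (2006).

[20] F. Delyon and B. Souillard, Commun. Math. Phys. 89, 415 (1983).

[21] A. Furman, Ann. Inst. H. Poincaré Probab. Statist. 33, 797 (1997).

[22] J. L. Kaplan and J. A. Yorke, Lecture Notes in Mathematics 730, 204 (1979).
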